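\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{\mathrm{Im}\,}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of effective resonance bounds]{A short proof of effective upper bounds on the number of resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuenin's effective bounds on the location and the number of resonances of $-\Delta+V$, for complex $V$ in odd dimensions $d\geq 3$. The resonance-free regions are deduced from classical resolvent bounds in the upper half plane by the Phragm\'en--Lindel\"of principle. The counting bounds come from the Poisson--Jensen formula, the Kato--Seiler--Simon inequality and the Taylor series of the exponential function. No oscillatory integral estimates with complex phase are needed. The result is slightly stronger than the original one: in particular, the Lorentz space $L^{(d+1)/2,1/2}$ is replaced by $L^{(d+1)/2}$.
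\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting resonances}
Throughout, the dimension $d\geq 3$ is odd and $V\in L^{\infty}_{\rm comp}(\R^d)$ may take complex values. The operator
\[
R_V(\lambda):=(-\Delta+V-\lambda^2)^{-1}:L^2_{\rm comp}(\R^d)\to L^2_{\rm loc}(\R^d)
\]
continues meromorphically from $\im\lambda\gg1$ to $\C$ \cite[Thm.~3.8]{DZ}. Its poles are the \emph{resonances}, and we write $n_V(r)$ for the sum of their multiplicities \cite[Sect.~3.2]{DZ} over the disk $|\lambda|\leq r$. Melrose \cite{Me} showed that $n_V$ grows at most polynomially, and Zworski \cite{Zw} found the optimal order, $n_V(r)=\mathcal O(r^d)$. Simpler proofs and generalizations were given by Vodev \cite{Vo} and Froese \cite{Fro}.

\subsection{Effective bounds}
A bound is called \emph{effective} if it depends on $V$ only through explicit norms. Such bounds were obtained by Korotyaev \cite{Ko} for resonances in one dimension, by Frank, Laptev and Safronov \cite{FLS} for eigenvalues in odd dimensions, and by Cuenin \cite[Thm.~1.1]{Cu} for resonances in odd dimensions $d\geq3$. The purpose of this note is to give a short proof of Cuenin's theorem, in the following slightly stronger form. We write $t_-:=\max(0,-t)$, $\ln_+t:=\ln\max(1,t)$ and $\langle x\rangle:=2+|x|$.

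\begin{theorem}\label{main}
Let $d\geq3$ be odd, $p:=(d+1)/2$ and $\epsilon>0$. There is a constant $C=C(d,\epsilon)$ with the following properties. If $V$ is bounded and $\supp V\subset B(0,R)$, then each resonance $\lambda$ obeys
\begin{align}
|\lambda|&\leq C\|\e^{2(1+\epsilon)(\im\lambda)_-|x|}V\|_p^p,\label{free Lp}\\
|\lambda|&\leq CR\,\e^{2(1+\epsilon)(\im\lambda)_-R}\|V\|_{\infty},\label{free cpt}\\
|\lambda|&\leq C\|\e^{2(1+\epsilon)(\im\lambda)_-|x|}\langle x\rangle^{1+\epsilon}V\|_{\infty}.\label{free ptw}
\end{align}
Furthermore, for every $r>0$ with
\begin{equation}\label{threshold}
r\geq 2\min\big(\|V\|_p^p,\|V\|_{\infty}^{1/2}\big)
\end{equation}
we have
\begin{align}
n_V(r)&\leq C\big[\ln_+\big(Cr^{-1/p}\|\e^{2(1+\epsilon)r|x|}V\|_p\big)\big]^d,\label{count Lp}\\
n_V(r)&\leq C\big[\ln_+\big(CRr^{-1}\e^{2(1+\epsilon)rR}\|V\|_{\infty}\big)\big]^d,\label{count cpt}\\
n_V(r)&\leq C\big[\ln_+\big(Cr^{-1}\|\e^{2(1+\epsilon)r|x|}|x|V\|_{\infty}\big)\big]^d.\label{count ptw}
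\end{align}
\end{theorem}

\begin{remark}
All six inequalities of \cite[Thm.~1.1]{Cu} follow, and the absolute constant called $C_2$ there may be taken equal to $2$. Indeed, up to the value of $C$, they arise from the following changes, each of which weakens the statement.
\begin{itemize}
\item[(i)] In \eqref{free Lp} and \eqref{count Lp}, the norm $\|\cdot\|_p$ is replaced by the Lorentz quasinorm $\|\cdot\|_{p,1/2}$, which dominates it up to a constant.
\item[(ii)] Factors $\langle\lambda R\rangle^{\epsilon}$, $\langle\lambda\rangle^{\epsilon}$ are inserted in \eqref{free cpt}, \eqref{free ptw}, and factors $\langle rR\rangle^{\epsilon}$, $\langle r\rangle^{\epsilon}$ inside the logarithms in \eqref{count cpt}, \eqref{count ptw}. In \eqref{count ptw}, $|x|V$ becomes $\langle x\rangle^{1+\epsilon}V$.
\item[(iii)] Condition \eqref{threshold} is replaced by $r\geq2\|V\|_p^p$ for \eqref{count Lp}, by $r\geq2\|V\|_\infty^{1/2}$ for \eqref{count cpt}, and by $r\geq2\|\langle x\rangle^{d+\epsilon}V\|_\infty^{1/2}$ for \eqref{count ptw}.
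\end{itemize}
The logarithms in \cite{Cu} are written without the positive part. This makes no difference if $n_V(r)\geq1$, because \eqref{count Lp}--\eqref{count ptw} then force their arguments to exceed~$1$. If $n_V(r)=0$, the positive part has to be understood, as one sees by replacing $V$ by $tV$ and letting $t\to0$.
\end{remark}

\subsection{Overview of the proof}
As in \cite{Cu}, we estimate the Birman--Schwinger operator
\[
BS(\lambda):=|V|^{1/2}R_0(\lambda)V^{1/2},\qquad V^{1/2}:=V/|V|^{1/2},
\]
where $V^{1/2}=0$ on $\{V=0\}$. However, we treat the two halves of the theorem by different methods.

The bounds \eqref{free Lp}--\eqref{free ptw} depend on cancellation, but they involve only the operator norm of $BS(\lambda)$, for which the right estimates are classical when $\im\lambda>0$. Matrix elements of $R_0(\lambda)$ between compactly supported functions are entire and of exponential type. Cutting $\R^d$ into shells of width $1/|\im\lambda|$, we can therefore carry these estimates to the lower half plane by the Phragm\'en--Lindel\"of principle.

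The bounds \eqref{count Lp}--\eqref{count ptw} involve all singular values of $BS(\lambda)$, but crude estimates for them suffice. After scaling to $r=1$, the weight contains a spare factor $\e^{\epsilon|x|}$. This allows us to change Lebesgue exponents by H\"older's inequality, and it reduces all three bounds to \eqref{count Lp}. If $L$ is the logarithm in \eqref{count Lp}, then $V$ is negligible for $|x|>L$. We count the zeros of a Fredholm determinant by integrating over a circle of radius slightly larger than $1$. The upper semicircle contributes $\|V\|_1+\|V\|_p^p$, which is $\mathcal O(L^d)$. On the lower semicircle, Stone's formula produces an additional operator of norm $\mathcal O(\e^{L})$ and effective rank $\mathcal O(L^{d-1})$, which contributes $\mathcal O(L^d)$ as well.

\subsection{Technical simplifications}
The proof in \cite{Cu} rests on singular value estimates that capture cancellation and exponential decay simultaneously. They require an Agmon--H\"ormander bound at complex energies, stationary phase with a complex phase, a trace ideal version of Bourgain's proof of the Stein--Tomas theorem, and Fa\`a di Bruno estimates for powers of the spherical Laplacian. Each of the three classes of potentials also needs its own estimates. None of this is required here. Moreover, since we integrate over the circle instead of taking a maximum, our singular value bounds are allowed to blow up at the real axis. The only nonelementary estimates that we quote are the operator norm bounds of Kenig--Ruiz--Sogge and Agmon in the upper half plane. Stronger forms of both, including the Schatten bound of Frank and Sabin \cite{FS}, are also quoted in \cite{Cu}. Our argument does not aim at the finer singular value estimates of \cite{Cu}, nor at the variant with additional parameters in \cite[Thm.~7.1]{Cu}.

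The individual tools are all known. For eigenvalues, \eqref{free Lp} is due to Frank \cite{Fra} and \eqref{free ptw} to Safronov \cite{Sa}. The estimate behind \eqref{free Lp}, with a larger dimensional constant in place of $1+\epsilon$, was proved in \cite{FLS} by complex interpolation. The Phragm\'en--Lindel\"of argument of Lemma~\ref{lemma PL} was used by Galkowski and Smith \cite[Sect.~5]{GS} for the free resolvent restricted to a hypersurface. The scheme of determinant, Stone's formula and Jensen's formula is the standard one \cite{Zw,Vo,Fro,DZ}, and we follow \cite{Cu} in normalizing at a point of the positive imaginary axis. The Kato--Seiler--Simon inequality is applied on that axis in \cite{FLS}. Polynomial approximation of analytic kernels is a classical device (see e.g.\ \cite{LR}); it replaces here the more precise analysis by spherical harmonics found in \cite{St}.

\subsection{Outline of the paper}
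Section~\ref{sect prelim} collects standard facts. The operator norm of $BS(\lambda)$ is estimated in Section~\ref{sect PL} and its singular values in Section~\ref{sect sv}. In Section~\ref{sect det} we count the resonances in the unit disk, and Section~\ref{sect proof} completes the proof.

\subsection*{Notation}
We always have $p=(d+1)/2$. The constant implicit in $\lesssim$ depends only on $d$ and on the parameters shown as subscripts. We denote the $L^2$ inner product by $(f,g)=\int f\overline g$, the $L^t$ norm by $\|\cdot\|_t$, and the operator norm on $L^2(\R^d)$ by $\|\cdot\|$. The Fourier multiplier with symbol $m$ is $m(D)$.

\section{Preliminaries}\label{sect prelim}

\subsection{Singular values}
For a compact operator $A$, let $s_1(A)\geq s_2(A)\geq\ldots$ be its singular values, $\|A\|_{\mathfrak S^t}$ their $\ell^t$ norm, and $\mu_k(A)$ its nonzero eigenvalues, listed with algebraic multiplicity. Recall that $s_k(A)\leq\|A-B\|$ whenever $\rank B<k$. We set
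\[
\Phi(A):=\sum_{k\geq1}\ln\big(1+s_k(A)^p\big).
\]
Since $\ln(1+t)\leq t$ and $1+t^p\leq(1+t)^p$ for $t\geq0$,
\begin{equation}\label{Phi norms}
\Phi(A)\leq\|A\|_{\mathfrak S^p}^p,\qquad
\Phi(A)\leq p\sum_{k\geq1}\ln(1+s_k(A))\leq p\|A\|_{\mathfrak S^1}.
\end{equation}
Ky Fan's inequality $s_{2k}(A+B)\leq s_{2k-1}(A+B)\leq s_k(A)+s_k(B)$ and the bound $\ln(1+2^pt)\leq2^p\ln(1+t)$ give
\begin{equation}\label{Phi sum}
\Phi(A+B)\leq2^{p+1}\big(\Phi(A)+\Phi(B)\big).
\end{equation}
As $t\mapsto\ln(1+\e^{pt})$ is increasing and convex, Weyl's inequality \cite[Thm.~1.15]{Si} gives
\begin{equation}\label{Weyl}
\sum_k\ln\big(1+|\mu_k(A)|^p\big)\leq\Phi(A).
\end{equation}
The Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Si} says that $\|f(x)g(D)\|_{\mathfrak S^{2t}}^{2t}\leq(2\pi)^{-d}\|f\|_{2t}^{2t}\|g\|_{2t}^{2t}$ for $1\leq t<\infty$. Splitting $m$ into two factors of modulus $|m|^{1/2}$ and using H\"older's inequality for Schatten norms, we obtain
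\begin{equation}\label{KSS}
\big\||V|^{1/2}m(D)V^{1/2}\big\|_{\mathfrak S^t}^t\leq(2\pi)^{-d}\|m\|_t^t\|V\|_t^t,\qquad 1\leq t<\infty.
\end{equation}

\subsection{Free resolvent}
Since $d$ is odd, there are a polynomial $P_d$ and a constant $a_d$ such that, for all $\lambda\in\C$, the kernel of $R_0(\lambda)$ satisfies
\begin{gather}
R_0(\lambda;x,y)=\e^{\I\lambda|x-y|}|x-y|^{2-d}P_d(\lambda|x-y|),\label{kernel}\\
R_0(\lambda;x,y)-R_0(-\lambda;x,y)=a_d\lambda^{d-2}\int_{\mathbb S^{d-1}}\e^{\I\lambda(x-y)\cdot\omega}\,\rd\omega,\label{Stone}
\end{gather}
see \cite[Sect.~3.1]{DZ}. The second identity is Stone's formula. By the first, $BS(\lambda)$ is an entire family of compact operators.

For $\im\lambda>0$ we have the bounds of Kenig, Ruiz and Sogge \cite{KRS} and of Agmon \cite{Ag,AH},
\begin{align}
\|R_0(\lambda)\|_{L^q\to L^{q'}}&\lesssim|\lambda|^{-1/p},\qquad \tfrac1q=\tfrac12+\tfrac1{d+1},\label{KRS}\\
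\|\langle x\rangle^{-s}R_0(\lambda)\langle x\rangle^{-s}\|&\lesssim_s|\lambda|^{-1},\qquad s>\tfrac12.\label{Agmon}
\end{align}
Both can be found in this form in \cite{Fra}.

\section{Phragm\'en--Lindel\"of estimate}\label{sect PL}
Fix $\epsilon>0$, and make either of the two choices
\[
\|f\|_X:=\|f\|_q,\quad\sigma:=1/p,\qquad\text{or}\qquad
\|f\|_X:=\|\langle x\rangle^{(1+\epsilon)/2}f\|_2,\quad\sigma:=1.
\]
By \eqref{KRS}, \eqref{Agmon} and continuity in $\lambda$, there is $C_0=C_0(d,\epsilon)$ such that
\begin{equation}\label{upper}
|\lambda|^{\sigma}|(R_0(\lambda)f,g)|\leq C_0\|f\|_X\|g\|_X,\qquad\im\lambda\geq0,\quad f,g\in L^2_{\rm comp}(\R^d).
\end{equation}
This bound extends to the whole plane at the cost of an exponential weight.

\begin{proposition}\label{prop PL}
Let $\lambda\in\C$ and $w(x):=\e^{(1+\epsilon)(\im\lambda)_-|x|}$. Then
\[
|\lambda|^{\sigma}|(R_0(\lambda)f,g)|\lesssim_{\epsilon}\|wf\|_X\|wg\|_X,\qquad f,g\in L^2_{\rm comp}(\R^d).
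\]
\end{proposition}

We first prove a version with a constant weight.

\begin{lemma}\label{lemma PL}
Let $f,g\in L^2_{\rm comp}(\R^d)$, and suppose that $|x-y|\leq T$ for all $x\in\supp g$ and $y\in\supp f$. Then
\[
|\lambda|^{\sigma}|(R_0(\lambda)f,g)|\leq C_0\e^{T|\im\lambda|}\|f\|_X\|g\|_X,\qquad\im\lambda\leq0.
\]
\end{lemma}

\begin{proof}
Using the principal branch of the power, set
\[
F(\lambda):=(\I\lambda)^{\sigma}\e^{-\I T\lambda}(R_0(\lambda)f,g).
\]
This function is holomorphic in $\im\lambda<0$ and continuous in $\im\lambda\leq0$. It is polynomially bounded there by \eqref{kernel}, because $|x|^{2-d}$ is locally integrable and $|\e^{\I\lambda(|x-y|-T)}|\leq1$ for $|x-y|\leq T$. On the real axis, $|F|\leq C_0\|f\|_X\|g\|_X$ by \eqref{upper}. By the Phragm\'en--Lindel\"of principle, the same bound holds in the lower half plane.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop PL}]
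By \eqref{upper} we may assume $b:=-\im\lambda>0$. For $j\geq0$, let $f_j$ and $g_j$ be the restrictions of $f$ and $g$ to the shell $j\leq b|x|<j+1$. Then $\|f_j\|_X\leq\e^{-(1+\epsilon)j}\|wf\|_X$, and likewise for $g_j$. Lemma~\ref{lemma PL} applies to the pair $f_j,g_k$ with $T=(j+k+2)/b$. Hence
\[
|\lambda|^{\sigma}|(R_0(\lambda)f,g)|\leq C_0\|wf\|_X\|wg\|_X\sum_{j,k\geq0}\e^{j+k+2}\e^{-(1+\epsilon)(j+k)},
\]
and the sum equals $\e^2(1-\e^{-\epsilon})^{-2}$.
\end{proof}

\begin{corollary}\label{cor BS}
For all $\lambda\in\C$,
\begin{align}
|\lambda|^{1/p}\|BS(\lambda)\|&\lesssim_{\epsilon}\|\e^{2(1+\epsilon)(\im\lambda)_-|x|}V\|_p,\label{BS Lp}\\
|\lambda|\,\|BS(\lambda)\|&\lesssim_{\epsilon}\|\e^{2(1+\epsilon)(\im\lambda)_-|x|}\langle x\rangle^{1+\epsilon}V\|_{\infty}.\label{BS ptw}
\end{align}
\end{corollary}

\begin{proof}
Take $f=V^{1/2}u$ and $g=|V|^{1/2}v$ with $\|u\|_2=\|v\|_2=1$. By H\"older's inequality, $\|wf\|_X$ and $\|wg\|_X$ are at most $\|w^2V\|_p^{1/2}$ for the first choice of $X$, and at most $\|w^2\langle x\rangle^{1+\epsilon}V\|_{\infty}^{1/2}$ for the second.
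\end{proof}

\section{Singular value estimates}\label{sect sv}
In this section and the next we fix $\rho\in(1,2]$ and set
\[
Q:=\|\e^{2\rho^2|x|}V\|_1.
\]

\begin{proposition}\label{prop circle}
We have
\[
\int_0^{2\pi}\Phi(BS(\rho\e^{\I\theta}))\,\rd\theta\lesssim_{\rho}\|V\|_1+\|V\|_p^p+[\ln(2+Q)]^d.
\]
\end{proposition}

The proof uses one lemma for each half of the circle.

\begin{lemma}\label{lemma upper}
If $\lambda=\rho\e^{\I\theta}$ with $0<\theta<\pi$ and $\theta\neq\pi/2$, then
\[
\Phi(BS(\lambda))\lesssim|\sin2\theta|^{-1/2}\|V\|_1+\|V\|_p^p.
\]
\end{lemma}

\begin{proof}
Split the symbol $(|\xi|^2-\lambda^2)^{-1}$ of $R_0(\lambda)$ into its restrictions $m_0$ to $|\xi|\leq3$ and $m_1$ to $|\xi|>3$. Since $|m_1(\xi)|\leq2|\xi|^{-2}$ and $2p>d$, we have $\|m_1\|_p\lesssim1$. Next, $\big||\xi|^2-\lambda^2\big|$ is at least $\big||\xi|^2-\rho^2\big|$, and also at least $|\im(\lambda^2)|\geq|\sin2\theta|$. Taking the geometric mean, we get
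\[
\|m_0\|_1\leq|\sin2\theta|^{-1/2}\int_{|\xi|\leq3}\big||\xi|^2-\rho^2\big|^{-1/2}\rd\xi\lesssim|\sin2\theta|^{-1/2}.
\]
Now apply \eqref{KSS} to $m_0$ with $t=1$ and to $m_1$ with $t=p$, and use \eqref{Phi norms} and \eqref{Phi sum}.
\end{proof}

\begin{lemma}\label{lemma Stone}
If $|\lambda|=\rho$, then $\Phi(BS(\lambda)-BS(-\lambda))\lesssim_{\rho}[\ln(2+Q)]^d$.
\end{lemma}

\begin{proof}
1. By \eqref{Stone}, the operator $A:=BS(\lambda)-BS(-\lambda)$ has the kernel
\[
a_d\lambda^{d-2}|V(x)|^{1/2}\Big(\int_{\mathbb S^{d-1}}\e^{\I\lambda x\cdot\omega}\e^{-\I\lambda y\cdot\omega}\,\rd\omega\Big)V^{1/2}(y).
\]
For an integer $N\geq0$, define $A_N$ by replacing $\e^{\I\lambda x\cdot\omega}$ in this formula by the Taylor polynomial $\sum_{n<N}(\I\lambda x\cdot\omega)^n/n!$, so that $A_0=0$. On the sphere we have $\omega_d^2=1-\omega_1^2-\ldots-\omega_{d-1}^2$. The Taylor polynomial can therefore be written as $\sum_{\alpha}c_{\alpha}(x)\omega^{\alpha}$, where $\alpha_1,\ldots,\alpha_{d-1}<N$ and $\alpha_d\leq1$. Each $\alpha$ contributes an operator of rank at most one, so $\rank A_N\leq2N^{d-1}$.

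2. The modulus of the Taylor remainder is at most
\[
\sum_{n\geq N}\frac{(\rho|x|)^n}{n!}\leq\rho^{-N}\sum_{n\geq N}\frac{(\rho^2|x|)^n}{n!}\leq\rho^{-N}\e^{\rho^2|x|},
\]
and $|\e^{-\I\lambda y\cdot\omega}|\leq\e^{\rho^2|y|}$. Thus the Hilbert--Schmidt norm of $A-A_N$ is $\lesssim\rho^{-N}Q$. Together with the rank bound, this shows that
\[
s_k(A)\lesssim\rho^{-N}Q\qquad\text{for }k>2N^{d-1}.
\]

3. We use \eqref{Phi norms} and group together the indices with $2N^{d-1}<k\leq2(N+1)^{d-1}$:
\[
\Phi(A)\lesssim\sum_{N\geq0}(N+1)^{d-2}\ln(1+\rho^{-N}Q).
\]
Let $N_0:=\lceil\ln(2+Q)/\ln\rho\rceil$. The terms with $N<N_0$ add up to at most $N_0^{d-1}\ln(1+Q)$, and the others to at most $\sum_{j\geq0}(N_0+j+1)^{d-2}\rho^{-j}\lesssim_{\rho}N_0^{d-2}$. Since $1\leq N_0\lesssim_{\rho}\ln(2+Q)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop circle}]
The bound in Lemma~\ref{lemma upper} is integrable in $\theta$, which takes care of the upper semicircle. If $\lambda$ is on the lower semicircle, then $-\lambda$ is on the upper one, and \eqref{Phi sum} and Lemma~\ref{lemma Stone} give
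\[
\Phi(BS(\lambda))\lesssim_{\rho}\Phi(BS(-\lambda))+[\ln(2+Q)]^d.\qedhere
\]
\end{proof}

\section{Fredholm determinant}\label{sect det}
Let $\chi\in C_c^{\infty}(\R^d)$ be equal to $1$ near $\supp V$. By \cite[Lemma~3.24, Thm.~3.26]{DZ}, the function
\[
H(\lambda):=\det\big(I-(VR_0(\lambda)\chi)^{d+1}\big)
\]
is entire, and a resonance of multiplicity $m$ is a zero of $H$ of order at least $m$. The operators $VR_0(\lambda)\chi$ and $BS(\lambda)$ are the products of $V^{1/2}$ and $|V|^{1/2}R_0(\lambda)\chi$ in the two possible orders. They therefore have the same nonzero eigenvalues, with the same multiplicities, and
\[
H(\lambda)=\prod_k\big(1-\mu_k(BS(\lambda))^{2p}\big).
\]
In particular,
\begin{equation}\label{BS principle}
\|BS(\lambda)\|\geq1\qquad\text{for every resonance }\lambda.
\end{equation}
We have $1+t^2\leq(1+t)^2$ for $t\geq0$ and $1-t^2\geq(1+t)^{-1}$ for $0\leq t\leq1/2$. Taking $t=|\mu_k(BS(\lambda))|^p$ and using \eqref{Weyl}, we find that
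\begin{align}
\ln|H(\lambda)|&\leq2\Phi(BS(\lambda))&&\text{for all }\lambda\in\C,\label{H upper}\\
-\ln|H(\lambda)|&\leq\Phi(BS(\lambda))&&\text{if }\|BS(\lambda)\|\leq1/2.\label{H lower}
\end{align}

\begin{proposition}\label{prop count}
If $\|V\|_p\leq1$ or $\|V\|_{\infty}\leq1/2$, then
\[
n_V(1)\lesssim_{\rho}\|V\|_1+\|V\|_p^p+[\ln(2+Q)]^d.
\]
\end{proposition}

\begin{proof}
1. Since $\int_{\R^d}(1+|\xi|^2)^{-p}\rd\xi=\pi^p/\Gamma(p)\leq2^{-p}(2\pi)^d$, inequality \eqref{KSS} gives $\|BS(\I)\|_{\mathfrak S^p}\leq\frac12\|V\|_p$. We also have $\|BS(\I)\|\leq\|V\|_{\infty}$. Under either hypothesis, therefore, $\|BS(\I)\|\leq1/2$. By \eqref{H lower} and \eqref{Phi norms}, $H(\I)\neq0$ and
\begin{equation}\label{base point}
-\ln|H(\I)|\leq\|V\|_p^p.
\end{equation}

2. The Poisson--Jensen formula for the disk of radius $\rho$, at the point $\I$, reads
\[
\sum_{z}\ln\Big|\frac{\rho^2-\I\overline z}{\rho(\I-z)}\Big|
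=\frac1{2\pi}\int_0^{2\pi}\frac{\rho^2-1}{|\rho\e^{\I\theta}-\I|^2}\ln|H(\rho\e^{\I\theta})|\,\rd\theta-\ln|H(\I)|,
\]
where $z$ runs over the zeros of $H$ in $|z|<\rho$, with multiplicity. The identity
\[
\Big|\frac{\rho^2-\I\overline z}{\rho(\I-z)}\Big|^2=1+\frac{(\rho^2-1)(\rho^2-|z|^2)}{\rho^2|\I-z|^2}
\]
shows that all terms on the left are positive, and that those with $|z|\leq1$ are bounded below by a positive constant depending only on $\rho$. The Poisson kernel lies between $0$ and $(\rho+1)/(\rho-1)$. Hence, by \eqref{H upper} and \eqref{base point},
\[
n_V(1)\lesssim_{\rho}\int_0^{2\pi}\Phi(BS(\rho\e^{\I\theta}))\,\rd\theta+\|V\|_p^p,
\]
and Proposition~\ref{prop circle} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect proof}
The weights in the theorem increase with $\epsilon$, so we may assume $\epsilon\leq1$. For $r>0$, let $V_r(x):=r^{-2}V(x/r)$. The map $\lambda\mapsto\lambda/r$ takes the resonances of $V$ to those of $V_r$ and preserves multiplicities. Since $2p=d+1$, we have, for $\gamma\geq0$,
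\begin{equation}\label{scaling}
\|\e^{\gamma|x|}V_r\|_p=r^{-1/p}\|\e^{\gamma r|x|}V\|_p,\qquad\|V_r\|_{\infty}=r^{-2}\|V\|_{\infty}.
\end{equation}

\begin{proof}[Proof of \eqref{free Lp}--\eqref{free ptw}]
Combining \eqref{BS principle} with \eqref{BS Lp} and \eqref{BS ptw} gives \eqref{free Lp} and \eqref{free ptw}. To get \eqref{free cpt}, apply \eqref{free ptw} to the resonance $\lambda R$ of the potential $V_{1/R}$, which is supported in the unit ball and bounded by $R^2\|V\|_{\infty}$.
\end{proof}

\begin{proof}[Proof of \eqref{count Lp}]
1. By \eqref{scaling} it is enough to treat $r=1$. Then \eqref{threshold} says that $\|V\|_p^p\leq1/2$ or $\|V\|_{\infty}\leq1/4$, so Proposition~\ref{prop count} applies. Set
\[
M:=\|\e^{2(1+\epsilon)|x|}V\|_p,\qquad L:=\ln(2+M),\qquad\rho:=\sqrt{1+\epsilon/2}.
\]
H\"older's inequality gives $Q=\|\e^{(2+\epsilon)|x|}V\|_1\leq\|\e^{-\epsilon|x|}\|_{p'}M\lesssim_{\epsilon}M$. Hence
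\[
\int_{|x|>L}\big(|V|+|V|^p\big)\,\rd x\leq\e^{-L}Q+(\e^{-L}M)^p\lesssim_{\epsilon}1.
\]
Moreover, $L\geq\ln2$, so in either case of \eqref{threshold}
\[
\int_{|x|\leq L}\big(|V|+|V|^p\big)\,\rd x\leq\int_{|x|\leq L}\big(1+2|V|^p\big)\,\rd x\lesssim L^d.
\]
Proposition~\ref{prop count} now yields
\begin{equation}\label{almost}
n_V(1)\lesssim_{\epsilon}[\ln(2+M)]^d.
\end{equation}

2. If $n_V(1)=0$, there is nothing to prove. Otherwise \eqref{BS principle}, the maximum principle and \eqref{BS Lp} give
\[
1\leq\max_{|\lambda|\leq1}\|BS(\lambda)\|=\max_{|\lambda|=1}\|BS(\lambda)\|\lesssim_{\epsilon}M.
\]
Thus $2+M\lesssim_{\epsilon}M$, and \eqref{count Lp} follows from \eqref{almost}.
\end{proof}

\begin{proof}[Proof of \eqref{count cpt} and \eqref{count ptw}]
Since $p<d$, the function $|x|^{-1}\e^{-\epsilon r|x|}$ belongs to $L^p(\R^d)$, and its norm is a dimensional constant times $(\epsilon r)^{1-d/p}$. As $1-d/p-1/p=-1$, we obtain
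\[
r^{-1/p}\|\e^{(2+\epsilon)r|x|}V\|_p\lesssim_{\epsilon}r^{-1}\|\e^{2(1+\epsilon)r|x|}|x|V\|_{\infty}\leq Rr^{-1}\e^{2(1+\epsilon)rR}\|V\|_{\infty}.
\]
Both bounds therefore follow from \eqref{count Lp} with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\end{document}
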